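# Nikiforov's walk inequality holds for the whole positive spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nikiforov proved that a graph with clique number $\omega$ and $w_r$ walks on $r$ vertices satisfies $\lambda_1^r\le(1-1/\omega)w_r$. We prove that for every integer $r\ge3$,
$$\sum_{\lambda_i>0}\lambda_i^{\,r}\le\Big(1-\frac1\omega\Big)w_r .$$
This is false for $r=1,2$. We prove the bound in an edge-localized form, with walks replaced by homomorphisms from any tree, and we determine all cases of equality. The result strengthens the localized walk inequality of Liu, Sun, Wang and Wu and the tree inequality of Chao and Yu. It follows from a Hölder-type inequality for the positive eigenvalues of an entrywise geometric mean of three matrices.

## 1. Introduction

Throughout, $G$ is a finite simple graph with at least one edge. It has adjacency matrix $A$, eigenvalues $\lambda_1\ge\dots\ge\lambda_n$ and clique number $\omega$. Let $w_r(G)$ be the number of walks on $r$ vertices, and let $w_r(v)$ be the number of those starting at $v$. Let $c(uv)$ and $c(v)$ be the largest orders of a clique containing the edge $uv$ and the vertex $v$, respectively. Put
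$$p_{uv}=1-\frac1{c(uv)},\qquad p_v=1-\frac1{c(v)},\qquad P_r(G)=\sum_{\lambda_i>0}\lambda_i^{\,r}.$$

### Previous results

The main upper bound of Nikiforov [14] is
$$\lambda_1^r\le(1-1/\omega)\,w_r(G)\qquad(r\ge1).\tag{1}$$
It contains Wilf's inequality [18] ($r=1$) and the spectral Turán theorem [13] ($r=2$). It has since been strengthened in four directions.

* **Localization.** Liu, Sun, Wang and Wu [10] proved that for $r\ge2$,
$$\lambda_1^r\le\sum_{uv\in E(G)}p_{uv}\big(w_{r-1}(u)+w_{r-1}(v)\big).\tag{2}$$
This settled a conjecture of Kannan, Kumar and Pragada [7]. The case $r=2$ and the bound $\lambda_1\le\sum_vp_v$ are due to Liu and Ning [9].

* **Trees.** Chao and Yu [3] proved that for every tree $T$ on $r$ vertices,
$$\lambda_1^r\le(1-1/\omega)\hom(T,G).\tag{3}$$

* **More eigenvalues, for $r\le2$.** Liu, Tang and Zhang [11] proved $\sqrt{P_2(G)}\le(1-1/\omega)n$. Coutinho, Liu, Spier, Tang and Zhang [4] proved the Bollobás–Nikiforov conjecture [1] that $\lambda_1^2+\lambda_2^2\le(1-1/\omega)w_2(G)$ for non-complete $G$. Shaik [16] proved its edge-localized form. Zhang and Yuan [19] give an account of the last two results and determine their equality cases.

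* **Other forbidden subgraphs.** Li [8] extended (1) to graphs of large spectral radius that exclude a color-critical graph. We do not pursue this direction.

To our knowledge, all previous versions of (1) for $r\ge3$ bound only $\lambda_1$.

### New results

**Theorem 1.** For every integer $r\ge3$,
$$\sum_{\lambda_i>0}\lambda_i^{\,r}\ \le\ 2\sum_{uv\in E(G)}p_{uv}\sqrt{w_{r-1}(u)\,w_{r-1}(v)}\ \le\ \Big(1-\frac1\omega\Big)w_r(G).$$

Compared with (2), the left side now contains every positive eigenvalue, and the arithmetic mean on the right has become a geometric mean.

The range $r\ge3$ is best possible. The cycle $C_7$ has positive eigenvalues $2,\ 2\cos\frac{2\pi}7,\ 2\cos\frac{2\pi}7$, so
$$P_1(C_7)>4.4>\tfrac12w_1(C_7),\qquad P_2(C_7)>7.1>\tfrac12w_2(C_7).$$

The gain over (1) and (2) can be an arbitrarily large factor, even for connected graphs. Take $t$ disjoint copies of a $d$-regular complete $\omega$-partite graph and connect them by $t-1$ bridges. Let $d\to\infty$ with $t,\omega,r$ fixed. All degrees, and the $t$ largest eigenvalues, are $d+O(1)$. Hence Theorem 1 is asymptotically an equality, while the two sides of (1) or (2) differ by a factor tending to $t$.

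Theorem 1 is a special case of a result for trees.

**Theorem 2.** Let $T$ be a tree on $r\ge3$ vertices, and let $ab$ be any edge of $T$. For adjacent $u,v\in V(G)$, let $h(u,v)$ be the number of homomorphisms $T\to G$ with $a\mapsto u$ and $b\mapsto v$. Then
$$P_r(G)\ \le\ 2\sum_{uv\in E(G)}p_{uv}\sqrt{h(u,v)\,h(v,u)}\ \le\ \Big(1-\frac1\omega\Big)\hom(T,G).\tag{4}$$
The first inequality is an equality if and only if every nontrivial component of $G$ is complete bipartite or regular complete multipartite. Both are equalities if and only if one of the following holds:

* every nontrivial component is regular complete $\omega$-partite;
* the two color classes of $T$ have equal size, and every nontrivial component is complete bipartite.

If $T$ is a path with end vertex $a$, then $h(u,v)=w_{r-1}(v)$, which gives Theorem 1.

For $r=1,2$, all positive eigenvalues can still be included, with a discount.

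**Theorem 3.** We have
$$\sum_{\lambda_i>0}\frac{\lambda_i^3}{\lambda_1}\le2\sum_{uv\in E(G)}p_{uv},\qquad\qquad\sum_{\lambda_i>0}\frac{\lambda_i^3}{\lambda_1^2}\le\sum_{v\in V(G)}p_v .$$

The terms with $i=1$ are $\lambda_1^2$ and $\lambda_1$. So Theorems 1–3 together strengthen (1), (2) and (3) for every $r$. Theorem 3 complements the results of [4, 11, 16]; we do not claim that it implies them.

All three theorems come from one matrix inequality. All matrices below are real and symmetric, and *nonnegative* means entrywise nonnegative. Let $P_r(W)$ be the sum of the $r$-th powers of the positive eigenvalues of $W$. Let $\Delta$ be the simplex of probability vectors, and put
$$L(K)=\max_{z\in\Delta}z^{\mathsf T}Kz,\qquad\Sigma(U)=\sum_{u,v}U_{uv}.$$

**Theorem 4.** Let $r\ge3$ be real, and let $K,M,U$ be nonnegative symmetric matrices of the same order. Define $W$ by
$$W_{uv}=\big(K_{uv}\,M_{uv}^{\,r-2}\,U_{uv}\big)^{1/r}.\tag{5}$$
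Then
$$P_r(W)\le L(K)\,\lambda_1(M)^{r-2}\,\Sigma(U).$$

With $\lambda_1(W)^r$ in place of $P_r(W)$, this is just Hölder's inequality applied to a Perron vector. To reach the other eigenvalues, we maximize $P_3(W)$ over all three matrices at once. The optimality conditions produce a completely positive matrix $\Gamma$ that dominates $M$ in the semidefinite order, and one application of Cauchy–Schwarz then finishes the proof.

The use of the Motzkin–Straus theorem for eigenvalue bounds goes back to Wilf [18]. Conic methods for several eigenvalues appear in [4, 5, 11]. We use no result from those three papers.

## 2. Preliminaries

We write $J$ for the all-ones matrix, $\circ$ for the entrywise product, and $\succeq$ for the semidefinite order. We put $\langle X,Y\rangle=\sum_{u,v}X_{uv}Y_{uv}$, and recall that $\langle X,Y\rangle\ge0$ when $X,Y\succeq0$. An expression such as $M_{uv}^{\,k}$ always means a power of the entry $M_{uv}$.

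Let $W_+$ be obtained from $W$ by replacing its negative eigenvalues with zero. Let $Q\succeq0$, $r>1$ and $s=r/(r-1)$. Hölder's inequality for Schatten norms gives
$$\langle W,Q\rangle\le\langle W_+,Q\rangle\le P_r(W)^{1/r}(\operatorname{tr}Q^s)^{1/s}.\tag{6}$$
For $Q=W_+^{\,r-1}$ we have $\langle W,Q\rangle=\operatorname{tr}Q^s=P_r(W)$.

Let $K$ be nonnegative. Call $z\in\Delta$ a *clique vector* of $K$ if $K_{uv}>0$ for all distinct $u,v\in\operatorname{supp}z$. Let $K_G$ be the matrix with entries $1/p_{uv}$ on the edges of $G$ and $0$ elsewhere.

The next lemma is known. Part (a) is the argument of Motzkin and Straus [12], part (b) is a standard property of copositive matrices [6], and part (c) is the localized Motzkin–Straus inequality [2, 9]. We include the short proofs.

**Lemma 5.** Let $K$ be nonnegative.

(a) The maximum $L(K)$ is attained at a clique vector.

(b) Suppose that $z\in\Delta$ and $z^{\mathsf T}Kz=L(K)=1$. Then $(Kz)_v\le1$ for all $v$, with equality on $\operatorname{supp}z$. Moreover, the principal submatrix of $J-K$ on $\operatorname{supp}z$ is positive semidefinite.

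(c) $L(K_G)=1$. Every clique vector attaining this maximum is uniform on a clique $S$ with $|S|\ge2$, all of whose edges satisfy $c(uv)=|S|$.

*Proof.* (a) Take a maximizer $z$ of minimal support. Suppose that $K_{uv}=0$ for distinct $u,v$ in the support. Along the segment $z+t(e_u-e_v)$ in $\Delta$, the quadratic form is convex, because the coefficient of $t^2$ is $K_{uu}+K_{vv}\ge0$. So an endpoint of the segment is a maximizer with smaller support, a contradiction.

(b) Put $B=J-K$. The quadratic form of $B$ is nonnegative on nonnegative vectors and vanishes at $z$. Hence
$$2t\,y^{\mathsf T}Bz+t^2y^{\mathsf T}By\ge0\qquad\text{whenever }z+ty\ge0.$$
Taking $y=e_v$ and $t\downarrow0$ gives $Bz\ge0$. Since $z^{\mathsf T}Bz=0$, the vector $Bz$ vanishes on $\operatorname{supp}z$. For any $y$ supported on $\operatorname{supp}z$, a small $t>0$ now gives $y^{\mathsf T}By\ge0$.

(c) Let $z$ be a clique vector with support $S$ of size $k$. If $k=1$, then $z^{\mathsf T}K_Gz=0$. Otherwise $c(uv)\ge k$ for every edge in $S$, so
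$$z^{\mathsf T}K_Gz\le\frac k{k-1}\Big(1-\sum_uz_u^2\Big)\le1.$$
Equality holds exactly under the stated conditions. The uniform vector on a maximum clique satisfies them. Now apply (a). ∎

**Lemma 6.** Let $K,U$ be nonnegative with $L(K)=\Sigma(U)=1$. Suppose that
$$\sum_{u,v}U_{uv}R_{uv}^{1/3}\le1$$
for every symmetric $R$ with positive entries and $L(K\circ R)\le1$. Then there is a finitely supported random clique vector $z$ of $K$, always satisfying $z^{\mathsf T}Kz=1$, such that
$$U=K\circ\mathbb E[zz^{\mathsf T}].$$

*Proof.* The set $\mathcal C$ of clique vectors is a finite union of faces of $\Delta$, so it is compact. The set $\mathcal Z=\{z\in\mathcal C:z^{\mathsf T}Kz=1\}$ is compact, and it is nonempty by Lemma 5(a).

Suppose that $U$ lies outside the compact convex hull of $\{K\circ zz^{\mathsf T}:z\in\mathcal Z\}$. Then some symmetric $H$ strictly separates $U$ from this hull. Both $U$ and all matrices in the hull have entry sum $1$. After subtracting a multiple of $J$ from $H$, we may therefore assume that
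$$\langle H,U\rangle>0,\qquad z^{\mathsf T}(K\circ H)z<0\quad\text{for all }z\in\mathcal Z.$$

The compact set $\{z\in\mathcal C:z^{\mathsf T}(K\circ H)z\ge0\}$ is disjoint from $\mathcal Z$. So there is $\delta>0$ with $z^{\mathsf T}Kz\le1-\delta$ on this set. It follows that, for all small $\varepsilon>0$, the matrix $R=J+\varepsilon H$ has positive entries and satisfies $z^{\mathsf T}(K\circ R)z\le1$ on all of $\mathcal C$.

The matrices $K\circ R$ and $K$ have the same clique vectors, so $L(K\circ R)\le1$ by Lemma 5(a). But for small $\varepsilon>0$,
$$\sum_{u,v}U_{uv}R_{uv}^{1/3}=1+\frac\varepsilon3\langle H,U\rangle+O(\varepsilon^2)>1.$$
This contradicts the hypothesis. ∎

## 3. Proof of Theorem 4

### 3.1. Extremal triples

Call a triple $(K,M,U)$ of nonnegative matrices *admissible* if $L(K)$, $\lambda_1(M)$ and $\Sigma(U)$ are all at most $1$. Call the matrix $W$ in (5) its *mean*. Theorem 4 is trivial if one of the three matrices is zero. By homogeneity, it therefore suffices to prove $P_r(W)\le1$ for admissible triples.

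The admissible triples of a given order form a compact set, since all their entries lie in $[0,2]$. So $P_r(W)$ attains a maximum $\Lambda$ on this set. Taking $K=M=U=e_1e_1^{\mathsf T}$ shows that $\Lambda\ge1$.

Call an admissible triple *extremal* if:

* it maximizes $P_r(W)$ among admissible triples of its order;
* $K$, $M$ and $U$ have the same support $\Omega$, regarded as a set of ordered pairs;
* these matrices have no zero row.

Any maximizer can be turned into an extremal triple with the same value. First set the entries of all three matrices to zero wherever $W_{uv}=0$. This preserves $W$ and admissibility. Then delete the zero rows and columns. The result is a maximizer for its own order, because smaller admissible triples can be padded with zeros. So it is enough to bound the value of an extremal triple.

**Lemma 7.** Let $(K,M,U)$ be extremal, with mean $W$. Put $\Lambda=P_r(W)$ and $Q=W_+^{\,r-1}$. Then $L(K)=\Sigma(U)=1$, and
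$$W\circ Q=\Lambda U.\tag{7}$$
Moreover, if $(K',M',U)$ is admissible with mean $W'$, then
$$\sum_{(u,v)\in\Omega}U_{uv}\frac{W'_{uv}}{W_{uv}}\le1.\tag{8}$$

*Proof.* If $L(K)<1$ or $\Sigma(U)<1$, then scaling up that matrix would increase $P_r(W)$. This proves the first claim.

By (6) and maximality, the mean $W'$ of any admissible triple satisfies
$$\langle W',Q\rangle\le\Lambda^{1/r}\Lambda^{1-1/r}=\Lambda=\langle W,Q\rangle.\tag{9}$$
Let $H$ be symmetric with $\langle H,U\rangle=0$. The triple $(K,M,U\circ(J+\varepsilon H))$ is admissible for all small $\varepsilon$ of either sign. By (9), the derivative of $\langle W',Q\rangle$ along this family vanishes at $\varepsilon=0$. This says that $\langle H,W\circ Q\rangle=0$.

Hence $W\circ Q$ is a multiple of $U$, and summing the entries gives (7). Finally, the mean of $(K',M',U)$ vanishes outside $\Omega$, so substituting (7) into (9) gives (8). ∎

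### 3.2. The case $r=3$

Let $(K,M,U)$ be extremal for $r=3$. We keep the notation of Lemma 7, so $Q=W_+^2$. Put
$$\pi_u=\sum_vU_{uv}>0,\qquad x_u=\sqrt{\pi_u}.$$
Then $x$ is a unit vector.

**Step 1: optimality of $M$.** Let $N_{uv}=U_{uv}/(x_ux_v)$. The nonnegative matrix $N$ satisfies $Nx=x$ with $x>0$, so $\lambda_1(N)=1$. Thus $(K,N,U)$ is admissible.

Put $\rho_{uv}=M_{uv}/N_{uv}$ on $\Omega$. By (8) and $\lambda_1(M)\le1$,
$$\sum_\Omega U_{uv}\rho_{uv}^{-1/3}\le1,\qquad\sum_\Omega U_{uv}\rho_{uv}=x^{\mathsf T}Mx\le1.$$
For $\rho>0$ we have $3\rho^{-1/3}+\rho\ge4$, with equality only at $\rho=1$. Since $\Sigma(U)=1$, it follows that $\rho_{uv}=1$ throughout $\Omega$. Therefore
$$M_{uv}=\frac{U_{uv}}{x_ux_v}\qquad\text{for all }u,v.\tag{10}$$

**Step 2: optimality of $K$.** Applying (8) to triples $(K\circ R,M,U)$ verifies the hypothesis of Lemma 6. So
$$U=K\circ\mathbb E[zz^{\mathsf T}]$$
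for a random clique vector $z$ with $z^{\mathsf T}Kz=1$. Taking row sums and using Lemma 5(b), we get
$$\pi_u=\mathbb E\big[z_u(Kz)_u\big]=\mathbb E z_u.\tag{11}$$

Define a random vector $f$ by $f_u=z_u/x_u$, and put $\Gamma=\mathbb E[ff^{\mathsf T}]\succeq0$. By (10), $M=K\circ\Gamma$. Hence
$$\Gamma-M=\mathbb E\big[(J-K)\circ ff^{\mathsf T}\big]\succeq0.\tag{12}$$
Indeed, $(J-K)\circ ff^{\mathsf T}=\operatorname{diag}(f)(J-K)\operatorname{diag}(f)$, and $J-K$ is positive semidefinite on the support of $f$ by Lemma 5(b).

**Step 3: two estimates.** Put
$$\sigma=\sum_\Omega\frac{W_{uv}^2}{K_{uv}}>0.$$
By (7) and the identity $W_{uv}^3=K_{uv}M_{uv}U_{uv}$,
$$\langle M,Q\rangle=\Lambda\sum_\Omega\frac{M_{uv}U_{uv}}{W_{uv}}=\Lambda\sigma.\tag{13}$$

Next fix $v$, and let $u$ range over the indices with $(u,v)\in\Omega$. Cauchy–Schwarz and $(Kz)_v\le1$ give
$$(Wf)_v^2=\Big(\sum_u\frac{W_{uv}z_u}{x_u}\Big)^2\le\Big(\sum_uK_{uv}z_u\Big)\Big(\sum_u\frac{W_{uv}^2}{K_{uv}}\frac{z_u}{\pi_u}\Big)\le\sum_u\frac{W_{uv}^2}{K_{uv}}\frac{z_u}{\pi_u}.$$
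Sum over $v$, take expectations and use (11). We obtain
$$\langle\Gamma,W^2\rangle=\mathbb E\|Wf\|^2\le\sigma.\tag{14}$$

**Step 4: conclusion.** We have $0\preceq Q\preceq W^2$ and $\Gamma\succeq0$. So (12), (13) and (14) give
$$\Lambda\sigma=\langle M,Q\rangle\le\langle\Gamma,Q\rangle\le\langle\Gamma,W^2\rangle\le\sigma.\tag{15}$$
Thus $\Lambda\le1$, which proves Theorem 4 for $r=3$.

### 3.3. The case $r>3$

We dualize the case $r=3$ and interpolate. The interpolation is a standard device from the real method of Peetre [15], and we give it in full.

Let $(K,M,U)$ be admissible. In this subsection all sums run over the pairs $(u,v)$ with $K_{uv}M_{uv}>0$. For such a pair and any $Q\succeq0$, put
$$Q^+_{uv}=\max(Q_{uv},0),\qquad\nu_{uv}=\frac{M_{uv}^2}{K_{uv}},\qquad\Phi_{uv}(Q)=\frac{K_{uv}}{M_{uv}}\,Q^+_{uv}.$$
We claim that
$$\sum\nu_{uv}\Phi_{uv}(Q)\le\operatorname{tr}Q,\qquad\sum\nu_{uv}\Phi_{uv}(Q)^{3/2}\le\operatorname{tr}Q^{3/2}.\tag{16}$$

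The first inequality follows from $Q^+_{uv}\le\sqrt{Q_{uu}Q_{vv}}$ and $\lambda_1(M)\le1$.

For the second, let $U'_{uv}=\sqrt{K_{uv}M_{uv}}\,(Q^+_{uv})^{3/2}$, so that the left side is $\Sigma(U')$. With exponent $3$, the mean of $(K,M,U')$ has entries $W'_{uv}=\sqrt{K_{uv}M_{uv}Q^+_{uv}}$. By (6) and the case $r=3$,
$$\Sigma(U')=\langle W',Q\rangle\le\Sigma(U')^{1/3}(\operatorname{tr}Q^{3/2})^{2/3}.$$
This proves (16).

For $t>0$ and $y\ge0$, define
$$\psi_t(y)=\min\{t\alpha+\beta^{3/2}:\ \alpha,\beta\ge0,\ \alpha+\beta\ge y\}.$$
The minimum is attained with $\alpha+\beta=y$. Splitting each eigenvalue of $Q$ optimally, we get $Q=Q_0+Q_1$ with $Q_0,Q_1\succeq0$ and
$$t\operatorname{tr}Q_0+\operatorname{tr}Q_1^{3/2}=\operatorname{tr}\psi_t(Q).$$
Since $\Phi_{uv}(Q)\le\Phi_{uv}(Q_0)+\Phi_{uv}(Q_1)$, the inequalities (16) give
$$\sum\nu_{uv}\,\psi_t\big(\Phi_{uv}(Q)\big)\le\sum\nu_{uv}\big(t\,\Phi_{uv}(Q_0)+\Phi_{uv}(Q_1)^{3/2}\big)\le\operatorname{tr}\psi_t(Q).\tag{17}$$

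Let $s=r/(r-1)$, so that $1<s<3/2$. We have $0<\psi_t(1)\le\min(t,1)$, and $\psi_t(y)=y^{3/2}\psi_{t/\sqrt y}(1)$ for $y>0$. Hence there is a constant $C_s\in(0,\infty)$ such that
$$\int_0^\infty\psi_t(y)\,t^{2s-4}\,dt=C_s\,y^s\qquad(y\ge0).$$
Integrating (17) against $t^{2s-4}\,dt$ gives $\sum\nu_{uv}\Phi_{uv}(Q)^s\le\operatorname{tr}Q^s$. That is,
$$\sum\big(K_{uv}M_{uv}^{\,r-2}\big)^{s/r}(Q^+_{uv})^s\le\operatorname{tr}Q^s.$$

Now let $W$ be given by (5), and take $Q=W_+^{\,r-1}$. The scalar Hölder inequality gives
$$P_r(W)=\langle W,Q\rangle\le\sum U_{uv}^{1/r}\big(K_{uv}M_{uv}^{\,r-2}\big)^{1/r}Q^+_{uv}\le\Sigma(U)^{1/r}(\operatorname{tr}Q^s)^{1/s}\le P_r(W)^{1/s}.$$
So $P_r(W)\le1$, and Theorem 4 is proved. ∎

## 4. Application to graphs

**Proposition 8.** Let $M$ be a symmetric matrix that is positive on the edges of $G$ and zero elsewhere, with $\lambda_1(M)\le1$. For every real $r\ge3$,
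$$P_r(G)\le2\sum_{uv\in E(G)}p_{uv}M_{uv}^{\,2-r}.\tag{18}$$
If $G$ is connected, $r$ is an integer and equality holds, then $G$ is complete bipartite or regular complete multipartite.

*Proof.* Let $\tau$ be the right side of (18). Put $K=K_G$. Let $U_{uv}=p_{uv}M_{uv}^{2-r}/\tau$ on edges and $U_{uv}=0$ elsewhere. By Lemma 5(c), the triple $(K,M,U)$ is admissible. Its mean is $W=\tau^{-1/r}A$, so Theorem 4 gives (18).

Now suppose that $G$ is connected, $r$ is an integer and equality holds. Then $P_r(W)=1$, so the triple is extremal.

*Reduction to $r=3$.* Equation (7) says that $(A_+^{\,r-1})_{uv}=p_{uv}M_{uv}^{2-r}$ on every edge. Since $M\preceq I$,
$$2\sum_{uv\in E(G)}p_{uv}M_{uv}^{\,3-r}=\langle M,A_+^{\,r-1}\rangle\le P_{r-1}(G).$$
If $r\ge4$, this shows that (18) is also an equality with exponent $r-1$. By induction we may assume that $r=3$.

*There is only one positive eigenvalue.* Section 3.2 applies to our triple with $\Lambda=1$, and we use its notation. Equality holds throughout (15), so $\langle\Gamma-M,Q\rangle=0$.

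Since $Q\succeq0$ and $x>0$, there are vectors $q_u$ with $Q_{uv}=x_ux_v\,(q_u\cdot q_v)$. By Lemma 5(c), each value of $z$ is uniform on a clique $S$ of some size $k\ge2$, and $K_{uv}=k/(k-1)$ on the edges of $S$. For this value of $z$,
$$\big\langle(J-K)\circ ff^{\mathsf T},Q\big\rangle=\frac1{k^2}\sum_{u,v\in S}(1-K_{uv})\,q_u\cdot q_v=\frac1{k^2(k-1)}\sum_{\{u,v\}\subseteq S}\|q_u-q_v\|^2.$$
By (12), this quantity has expectation zero. So $q_u$ is constant on every clique $S$ that occurs with positive probability.

Every edge lies in such a clique, because $U=K\circ\mathbb E[zz^{\mathsf T}]$ is positive on edges. As $G$ is connected, all the vectors $q_u$ are equal. Hence $Q=W_+^2$ is a positive multiple of $xx^{\mathsf T}$. So $G$ has exactly one positive eigenvalue, with eigenvector $x$.

*The structure of $G$.* Smith's theorem [17] states that a connected graph with exactly one positive eigenvalue is complete multipartite. Let the parts be $V_1,\dots,V_k$, of sizes $n_1,\dots,n_k$. Every edge has $c(uv)=k$, so every value of $z$ is uniform on a $k$-clique. By (11),
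$$\sum_{u\in V_i}x_u^2=\frac1k\qquad(1\le i\le k).$$

For $u\in V_i$, the eigenvalue equation reads $\lambda_1x_u=\sum_{v\notin V_i}x_v$. So $x$ is constant on $V_i$, with value $(kn_i)^{-1/2}$, and
$$(\lambda_1+n_i)(kn_i)^{-1/2}=\sum_vx_v\qquad(1\le i\le k).$$
If $n_i\ne n_j$, comparing these equations gives $\lambda_1=\sqrt{n_in_j}$. This is the spectral radius of the subgraph induced by $V_i\cup V_j$. A proper subgraph of a connected graph has strictly smaller spectral radius, so $k=2$. Thus $G$ is regular or bipartite, as required. ∎

### Proof of Theorem 3

Take $r=3$ and $M=A/\lambda_1$ in (18). This gives the first inequality.

For the second, put $y_v=\sqrt{p_v}$. Since $p_{uv}\le\min(p_u,p_v)\le y_uy_v$,
$$2\sum_{uv\in E(G)}p_{uv}\le y^{\mathsf T}Ay\le\lambda_1\sum_vp_v.$$
Combine this with the first inequality and divide by $\lambda_1$. ∎

### Proof of Theorem 2

The second inequality in (4) follows from $p_{uv}\le1-1/\omega$, the AM–GM inequality, and the identity
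$$\sum_{uv\in E(G)}\big(h(u,v)+h(v,u)\big)=\hom(T,G).$$

Both sides of the first inequality are additive over components, and isolated vertices contribute nothing. So, for this inequality and its equality case, we may assume that $G$ is connected.

**The first inequality.** Call a function on $V(G)$ a *ratio* if it has the form $v\mapsto(Ay)_v/y_v$ for a positive vector $y$. For a rooted tree $F$, let $h_F(v)>0$ be the number of homomorphisms $F\to G$ sending the root to $v$.

We claim that $h_F$ is a product of $|E(F)|$ ratios, and we prove this by induction. If $F$ has no edges, then $h_F=1$. If the root has degree at least two, then $F$ is the union of two smaller rooted trees $F_1,F_2$ sharing only the root, and $h_F=h_{F_1}h_{F_2}$. If the root has degree one, delete it, and root the remaining tree $F'$ at its neighbor. Then
$$h_F=Ah_{F'}=\frac{Ah_{F'}}{h_{F'}}\cdot h_{F'}.$$
This proves the claim.

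Deleting the edge $ab$ splits $T$ into trees $T_a$ and $T_b$, rooted at $a$ and $b$. We have $h(u,v)=h_{T_a}(u)h_{T_b}(v)$. Put $g=h_{T_a}h_{T_b}$. By the claim, there are positive vectors $y^{(1)},\dots,y^{(r-2)}$ such that
$$g(v)=\prod_{j=1}^{r-2}\frac{(Ay^{(j)})_v}{y^{(j)}_v}.$$
Also $h(u,v)h(v,u)=g(u)g(v)$.

Define $M_{uv}=(g(u)g(v))^{-1/(2r-4)}$ on edges, and $M_{uv}=0$ elsewhere. Let $\xi$ be a real vector. For adjacent $u,v$, the number $M_{uv}|\xi_u\xi_v|$ is the geometric mean of the $2r-4$ numbers
$$\frac{y^{(j)}_v}{(Ay^{(j)})_u}\,\xi_u^2,\qquad\frac{y^{(j)}_u}{(Ay^{(j)})_v}\,\xi_v^2\qquad(1\le j\le r-2).$$
Each of these expressions sums to $\|\xi\|^2$ over the ordered adjacent pairs $(u,v)$. By AM–GM, $\xi^{\mathsf T}M\xi\le\|\xi\|^2$, so $\lambda_1(M)\le1$.

Since $M_{uv}^{2-r}=\sqrt{h(u,v)h(v,u)}$, Proposition 8 gives the first inequality in (4). It also shows that equality forces $G$ to be complete bipartite or regular complete multipartite.

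**These graphs attain equality.** Suppose that $G$ is $d$-regular and complete $k$-partite on $n$ vertices. Then $d=(1-1/k)n$ and $h(u,v)=d^{r-2}$. The middle term of (4) is
$$nd\,(1-1/k)\,d^{r-2}=d^r=P_r(G).$$

Suppose that $G$ is complete bipartite with sides of sizes $n_1,n_2$. Let the color classes of $T$ have sizes $i$ and $j$. For every edge $uv$, the numbers $h(u,v)$ and $h(v,u)$ are, in some order,
$$n_1^{\,i-1}n_2^{\,j-1}\qquad\text{and}\qquad n_1^{\,j-1}n_2^{\,i-1}.\tag{19}$$
The middle term of (4) is therefore $(n_1n_2)^{r/2}=P_r(G)$.

**Equality in both inequalities.** Let $G$ be arbitrary again. The second inequality in (4) is an equality exactly when $c(uv)=\omega$ and $h(u,v)=h(v,u)$ for every edge $uv$. The latter condition always holds in a regular component. By (19), it holds in a complete bipartite component exactly when $n_1=n_2$ or $i=j$. Combining this with the equality case of the first inequality gives the stated classification. ∎

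## References

1. B. Bollobás and V. Nikiforov, Cliques and the spectral radius, *J. Combin. Theory Ser. B* 97 (2007), 859–865.
2. D. Bradač, A generalization of Turán's theorem, preprint, 2022.
3. T.-W. Chao and H.-H. H. Yu, When entropy meets Turán: new proofs and a hypergraph Turán theorem, *J. London Math. Soc.* (2026).
4. Coutinho, Liu, Spier, Tang and Zhang, proof of the Bollobás–Nikiforov conjecture, 2026; cited as reported in [19].
5. G. Coutinho, T. J. Spier and S. Zhang, Conic programming to understand sums of squares of eigenvalues of graphs, arXiv:2411.08184.
6. P. H. Diananda, On non-negative forms in real variables some or all of which are non-negative, *Proc. Cambridge Philos. Soc.* 58 (1962), 17–25.
7. M. R. Kannan, H. Kumar and S. Pragada, Localization of spectral Turán-type theorems, preprint, 2025.
8. Y. Li, An entropy bridge from weighted to spectral Turán theorems, arXiv:2608.24388.
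9. L. Liu and B. Ning, Local properties of the spectral radius and Perron vector in graphs, *J. Combin. Theory Ser. B* (2026); and A new spectral Turán theorem for weighted graphs and consequences, preprint, 2025.
10. F. Liu, S. Sun, Y. Wang and Q. Wu, Local Turán inequalities for walks and the spectral radius, arXiv:2605.02191.
11. Y. Liu, Q. Tang and S. Zhang, A positive square-energy strengthening of Turán's theorem, arXiv:2607.18044.
12. T. S. Motzkin and E. G. Straus, Maxima for graphs and a new proof of a theorem of Turán, *Canad. J. Math.* 17 (1965), 533–540.
13. V. Nikiforov, Some inequalities for the largest eigenvalue of a graph, *Combin. Probab. Comput.* 11 (2002), 179–189.
14. V. Nikiforov, Walks and the spectral radius of graphs, *Linear Algebra Appl.* 418 (2006), 257–268.
15. J. Peetre, A new approach in interpolation spaces, *Studia Math.* 34 (1970), 23–42.
16. Shaik, proof of the edge-localized Bollobás–Nikiforov inequality, 2026; cited as reported in [19].
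17. J. H. Smith, Some properties of the spectrum of a graph, in *Combinatorial Structures and Their Applications*, Gordon and Breach, 1970, 403–406.
18. H. S. Wilf, Spectral bounds for the clique and independence numbers of graphs, *J. Combin. Theory Ser. B* 40 (1986), 113–117.
19. C. Zhang and X. Yuan, A characterization of equality in the edge-localized Bollobás–Nikiforov inequality, arXiv:2610.36912.
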